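\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.2em}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\OptTSP}{\mathrm{OPT}_{\mathrm{TSP}}}
\newcommand{\conn}{\mathrm{conn}}

\title{Short proofs of improved guarantees for the a priori TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{a priori TSP}, the customers in a metric space become active independently, and a tour through all of them is judged by its expected length once the inactive ones are skipped. Blauth, Neuwohner, Puhlmann, and Vygen proved that a natural sampling algorithm has approximation guarantee below $3.1$. Their proof passes through several discretizations and ends with a computer check of a very large linear program.

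We give a short proof that can be checked by hand. It yields $3.084$ for their sampling probabilities and $46/15<3.067$ for slightly different ones. The same method shows that the master route ratio of instances with depot is $1/(1-e^{-1/2})$, as they conjectured, and lowers the deterministic guarantee from $5.9$ to $5+\varepsilon$.
\end{abstract}

\section{Introduction}

A common way to handle random demand is to draw a sample, build a good solution for it, and attach the remaining demand to that solution. Such algorithms are easy to state, but their best known guarantees can be hard to prove. This paper shows that for the \textsc{a priori TSP} a few elementary inequalities suffice.

An instance consists of a finite (semi-)metric space $(V,c)$ of \emph{customers} and an \emph{activation probability} $p(v)\in(0,1]$ for each $v\in V$. We write $A\sim p$ for the random set that contains each $v$ independently with probability $p(v)$. For a tour $T$ on $V$, let $T[A]$ be the tour obtained by skipping the customers outside $A$. Its length $c(T[A])$ is zero if $|A|\le1$, and it is nondecreasing in $A$ by the triangle inequality. The task is to minimize the \emph{expected cost} $\Exp_{A\sim p}[c(T[A])]$, whose minimum we call $\Opt$. A customer $d$ with $p(d)=1$ is a \emph{depot}.

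Constant guarantees were first obtained by Shmoys and Talwar~\cite{ST} ($4$ randomized, $8$ deterministic) and by Garg, Gupta, Leonardi, and Sankowski~\cite{GGLS}. With the Christofides--Serdyukov algorithm as a subroutine, the factor $4$ becomes $3.5$~\cite{ES}. Van Zuylen~\cite{Zuy} achieved $6.5$ deterministically. The best guarantees we know of, $3.1$ randomized and $5.9$ deterministic, are due to Blauth, Neuwohner, Puhlmann, and Vygen~\cite{BNPV}.

These algorithms compute \emph{master route solutions}. They choose a nonempty set $S\subseteq V$ and a \emph{master tour} $H$ on $S$, and assign every other customer to a nearest member of $S$. The output $T$ follows $H$ and lists after each $s\in S$ the customers assigned to $s$. By the triangle inequality, $c(T[A])\le c(H)+2\sum_{v\in A}c(v,S)$, where $c(v,S):=\min_{s\in S}c(v,s)$. Hence $T$ has expected cost at most
\begin{equation}\label{eq:master}
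c(H)+\conn(S),\qquad\text{where}\quad \conn(S):=2\sum_{v\in V}p(v)\,c(v,S).
\end{equation}
If $H$ has the minimum possible length $\OptTSP(S)$, the expected cost is also at most
\[
\MR(S):=\Exp_{A\sim p}\Big[\one_{|A|\ge2}\Big(\OptTSP(S)+2\sum_{v\in A}c(v,S)\Big)\Big]\ \le\ \OptTSP(S)+\conn(S).
\]

\subsection{Motivating questions}

The \emph{sampling algorithm} for instances with depot has two parameters: a function $f$ with $f(1)=1$, and an $\alpha$-approximation algorithm for metric TSP. It draws $S\sim f\circ p$, computes a master tour on $S$ with the TSP algorithm, and returns the resulting master route solution.

For $f(p)=p$, a few lines prove the guarantee $\alpha+2$~\cite{ST}, because $S$ and $A$ have the same distribution. The gain in~\cite{BNPV} comes from sampling fewer customers, which breaks this symmetry. The analysis there splits each customer into many copies, groups distances into buckets, and bounds a truncation error. It arrives at a linear program with more than three million variables, for which a dual solution is found and verified by computer. A second linear program bounds the cost of the best master route solution. This suggests three questions.
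\begin{enumerate}
\item Does the guarantee $3.1$ have a short proof without a computer?
\item What exactly is lost by using only master route solutions?
\item Does sampling fewer customers also help deterministic algorithms?
\end{enumerate}

\subsection{Our results}

As in~\cite{BNPV}, we work with a depot and remove this assumption separately. The following reduction is theirs; Section~\ref{sec:depot} contains a shortened proof.

\begin{theorem}[\cite{BNPV}]\label{thm:depot}
Fix $\rho\ge3$ and $\varepsilon>0$. A $\rho$-approximation algorithm for instances with depot yields a $(\rho+\varepsilon)$-approximation algorithm for all instances. The reduction is deterministic and also applies to randomized algorithms.
\end{theorem}

Our main contribution is the proof of the next theorem, given in full in Section~\ref{sec:sampling}. The case $\sigma=0.663$, with the bound $3.1$, is the main theorem of~\cite{BNPV}.

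\begin{theorem}\label{thm:sampling}
Let $\alpha=1.5$, $0<\sigma\le\frac23$, and $f(p)=1-(1-p)^\sigma$. On instances with depot, the sampling algorithm has approximation guarantee at most $\frac{92}{45\sigma}$. This is less than $3.084$ for $\sigma=0.663$, and it equals $\frac{46}{15}<3.067$ for $\sigma=\frac23$.
\end{theorem}

\begin{corollary}
The \textsc{a priori TSP} has a randomized $3.07$-approximation algorithm.\hfill\qed
\end{corollary}

The second question concerns the following quantity from~\cite{BNPV}.

\begin{definition}
The \emph{master route ratio} of a class of instances is the smallest $\rho$ such that $\min_{\emptyset\ne S\subseteq V}\MR(S)\le\rho\cdot\Opt$ for every instance in the class.
\end{definition}

For instances with depot, it is shown in~\cite{BNPV} that this ratio lies between $1/(1-e^{-1/2})$ and $2.6$, and the lower bound is conjectured to be the true value. We confirm this in Section~\ref{sec:mrr}.

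\begin{theorem}\label{thm:mrr}
The master route ratio of instances with depot is $\frac1{1-e^{-1/2}}\approx2.5415$.
\end{theorem}

In~\cite{BNPV}, the deterministic guarantee $5.9$ is derived from the master route ratio. Section~\ref{sec:det} obtains a better guarantee without it.

\begin{theorem}\label{thm:det}
There is a deterministic $5$-approximation algorithm for instances with depot. Hence, for every fixed $\varepsilon>0$, there is a deterministic $(5+\varepsilon)$-approximation algorithm for all instances.
\end{theorem}

\subsection{Our techniques}

We keep the starting point of~\cite{BNPV}: add up the distances between customers that are equally far apart on an optimum tour, and connect each customer to the previous or the next sampled customer on that tour. Instead of splitting customers into copies, we represent each of them by an interval of the real line. Activation and sampling then become Poisson processes of rates $1$ and $\sigma$, and the metric enters through a single subadditive function $C$. This needs no rounding and no error terms.

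Theorem~\ref{thm:sampling} is thereby reduced to one inequality for $C$, which we prove in two steps. The bound $C(2x)\le2C(x)$ controls the long gaps between sampled customers. A decomposition into level sets then reduces the nonlinear connection cost to an inequality in one real variable. These two steps replace the linear program.

\subsection{Further related work}

The problem goes back to Jaillet~\cite{Jai}, as does the evaluation of a tour by summing over pairs of consecutive active customers. Searching for a sampled customer in both directions along a cycle also underlies the core detouring technique of Eisenbrand, Grandoni, Rothvo{\ss}, and Sch\"afer~\cite{EGRS}. Poissonization and level-set decompositions are standard tools. For asymmetric distances, see Christalla, Puhlmann, and Traub~\cite{CPT}.

\section{Upper bound for the sampling algorithm (Proof of Theorem~\ref{thm:sampling})}\label{sec:sampling}

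\subsection{Unrolling the tour onto the real line}\label{sec:line}

Let $T^*$ be an optimum tour, visiting $v_0=d,v_1,\dots,v_{n-1}$ in this order, and put $v_n:=d$. We may assume $p(v)<1$ for all $v\ne d$. Indeed, our bounds will hold for any fixed tour $T^*$, with $\Opt$ read as its expected cost, and the quantities to be bounded are continuous in $p$.

For $v\neq d$ let $\ell(v):=-\ln(1-p(v))\ge p(v)$. Partition $\R$ from left to right into intervals $I_0,\dots,I_n$, where $I_0$ and $I_n$ are half-lines and $I_i$ has length $\ell(v_i)$ for $0<i<n$. Let $\pi(t):=v_i$ for $t\in I_i$, and define
\[
C(x)\ :=\ \int_\R c\big(\pi(t),\pi(t+x)\big)\,dt\qquad(x\ge0).
\]
This is a continuous analogue of the numbers $C_k$ in~\cite{BNPV}. The function $C$ is nonnegative and continuous. It is bounded because the integrand vanishes unless $t$ or $t+x$ lies in $I_1\cup\dots\cup I_{n-1}$. The triangle inequality gives
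\begin{equation}\label{eq:subadd}
C(x+y)\ \le\ C(x)+C(y).
\end{equation}
For a set $S$ that contains $d$, we bound the connection cost by
\[
\conn(S)\ \le\ L(S)\ :=\ 2\sum_{v\ne d}\ell(v)\,c(v,S)\ =\ 2\int_\R c(\pi(t),S)\,dt .
\]
Let $S_s$ be the image under $\pi$ of a Poisson process of rate $s>0$ on $\R$. It contains each customer $v$ independently with probability $1-(1-p(v))^s$. So $S_1$ is distributed as the set of active customers, and $S_\sigma$ as the algorithm's sample.

\begin{lemma}\label{lem:poisson}
Let $X$ and $Y$ be independent exponential random variables of rate $s\in(0,1]$. Then
\begin{enumerate}
\item $\Exp[c(T^*[S_s])]=s\cdot\Exp[C(X)]\le\Opt$, with equality for $s=1$;
\item $\Exp[L(S_s)]\le2\,\Exp[\min\{C(X),C(Y)\}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $i<j$ with $(i,j)\ne(0,n)$, and let $g$ be the length of the gap between $I_i$ and $I_j$. The tour $T^*[S_s]$ goes from $v_i$ directly to $v_j$ if and only if the process hits both intervals and misses the gap. This has probability
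\[
(1-e^{-s|I_i|})\,e^{-sg}\,(1-e^{-s|I_j|})\ =\ \int_{I_i}\int_{I_j}s^2e^{-s(t'-t)}\,dt'\,dt .
\]
Multiplying by $c(v_i,v_j)$, summing, and substituting $x=t'-t$ gives $\int_0^\infty s^2e^{-sx}C(x)\,dx=s\cdot\Exp[C(X)]$. For $s=1$ this is $\Opt$. For $s<1$ it is at most $\Opt$, because we can couple the two sets so that $S_s\subseteq S_1$.

(ii) For fixed $t$, the distances from $t$ to the previous and the next point of the process are distributed as $(X,Y)$. Hence
\[
\Exp[c(\pi(t),S_s)]\ \le\ \Exp\Big[\min\big\{c(\pi(t-X),\pi(t)),\ c(\pi(t),\pi(t+Y))\big\}\Big].
\]
Integrate over $t$, and use that the integral of a minimum is at most the minimum of the integrals.
\end{proof}

\subsection{Bounding a minimum by a linear expression}

In this section we need the following lemma only for $a=1$ and $b=0$. The general case is used in Section~\ref{sec:mrr}.

\begin{lemma}\label{lem:level}
Let $a,b\ge0$, and let $R\colon(0,1)\to\R$ be bounded and nondecreasing with
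\[
\int_0^mR(u)\,du\ \ge\ 2am^2-\tfrac b2m^4\qquad\text{for all }m\in[0,1].
\]
Then every bounded measurable function $D\colon(0,1)\to\R_{\ge0}$ satisfies
\[
2\int_0^1\!\!\int_0^1(a-buv)\min\{D(u),D(v)\}\,du\,dv\ \le\ \int_0^1R(u)D(u)\,du .
\]
\end{lemma}

\begin{proof}
We have $D(u)=\int_0^\infty\one_{D(u)>\lambda}\,d\lambda$ and $\min\{D(u),D(v)\}=\int_0^\infty\one_{D(u)>\lambda}\one_{D(v)>\lambda}\,d\lambda$. So it suffices to consider the indicator function of a set $U$, say of measure $m$. Then the left-hand side is $2am^2-2b(\int_Uu\,du)^2\le2am^2-\frac b2m^4$. The right-hand side is $\int_UR\ge\int_0^mR$, since $R$ is nondecreasing.
\end{proof}

\subsection{The key inequality}

\begin{lemma}\label{lem:key}
Let $X,Y$ be independent exponential random variables of rate $\sigma$, and let $Z$ be exponential of rate $\frac32\sigma$. Then
\[
\Exp[C(X)]+2\,\Exp[\min\{C(X),C(Y)\}]\ \le\ \tfrac{46}{15}\,\Exp[C(Z)].
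\]
\end{lemma}

\begin{proof}
Put $D(u):=C(-\frac1\sigma\ln u)$ for $u\in(0,1)$. The variables $e^{-\sigma X}$ and $e^{-\sigma Y}$ are uniform on $(0,1)$, and $e^{-\sigma Z}$ has density $\frac32\sqrt u$. Thus the claim reads
\begin{equation}\label{eq:goal}
2\int_0^1\!\!\int_0^1\min\{D(u),D(v)\}\,du\,dv\ \le\ \int_0^1\Big(\tfrac{23}5\sqrt u-1\Big)D(u)\,du .
\end{equation}
The weight on the right is negative near $u=0$, that is, for long gaps. We correct this with the inequality $D(u^2)\le2D(u)$, which follows from~\eqref{eq:subadd}. It implies
\[
\int_0^1(1-\sqrt u)^4D(u)\,du\ =\ \int_0^12u(1-u)^4D(u^2)\,du\ \le\ \int_0^14u(1-u)^4D(u)\,du .
\]
Therefore the right-hand side of~\eqref{eq:goal} is at least $\int_0^1R(u)D(u)\,du$, where
\[
R(u)\ :=\ \tfrac{23}5\sqrt u-1+(1-\sqrt u)^4-4u(1-u)^4 .
\]
It remains to check that $R$ satisfies the two hypotheses of Lemma~\ref{lem:level} for $a=1$ and $b=0$.

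First, $R$ is increasing, because for $t\in[0,1]$
\begin{align*}
\tfrac{d}{dt}R(t^2)\ &=\ \tfrac{23}5-4(1-t)^3-8t(1-t^2)^4+32t^3(1-t^2)^3\\
&\ge\ \tfrac{23}5-4(1-t)^2-8t(1-t^2)\ =\ \tfrac35-4t^2(1-2t)\ \ge\ \tfrac35-\tfrac4{27}\ >\ 0 .
\end{align*}
Second, expanding gives $R(t^2)=\frac35t+2t^2-4t^3+17t^4-24t^6+16t^8-4t^{10}$. Integrating against $2t\,dt$, we obtain for $m=t^2$
\[
15\Big(\int_0^mR(u)\,du-2m^2\Big)\ =\ 6t^3-15t^4-24t^5+85t^6-90t^8+48t^{10}-10t^{12}\ =\ t^3(1-t)\,Q(t),
\]
where
\begin{align*}
Q(t)\ &=\ 6-9t-33t^2+t^3(1+t)(52-38t^2+10t^4)\\
&=\ 3(1-t)(1-2t)^2(2+7t+8t^2+6t^3)+6t^4\big((2-3t)^2+t\big)+10t^3(1+t)(1-t^2)^2 .
\end{align*}
All three summands in the last line are nonnegative on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
The master tour has length at most $\alpha\cdot c(T^*[S_\sigma])$. By~\eqref{eq:master} and Lemma~\ref{lem:poisson}, the expected cost of the output is at most
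\[
\alpha\sigma\,\Exp[C(X)]+2\,\Exp[\min\{C(X),C(Y)\}].
\]
Since $\alpha\sigma\le1$, Lemma~\ref{lem:key} bounds this by $\frac{46}{15}\Exp[C(Z)]$. Finally, Lemma~\ref{lem:poisson}(i) for $s=\frac32\sigma\le1$ gives $\Exp[C(Z)]\le\frac2{3\sigma}\Opt$.
\end{proof}

\section{The exact master route ratio (Proof of Theorem~\ref{thm:mrr})}\label{sec:mrr}

Let $r:=e^{-1/2}$ and $\rho:=\frac1{1-r}$, so that $\rho r=\rho-1$ and $2.541<\rho<2.542$.

\subsection{Upper bound}

We keep the notation of Section~\ref{sec:line} and let $\mu:=\min_S\MR(S)$. By Lemma~\ref{lem:poisson}(i), we have $\Opt=\int_0^\infty e^{-x}C(x)\,dx$.

Following~\cite{BNPV}, we consider equally spaced master tours. For $k>0$, let $S:=\pi(\theta+k\mathbb Z)$ with $\theta$ uniform in $[0,k)$. Then $d\in S$ and $\Exp[c(T^*[S])]=C(k)/k$. For fixed $t$, the distance $x$ to the previous grid point is uniform in $[0,k)$, and the next grid point is at distance $k-x$. Arguing as in Lemma~\ref{lem:poisson}(ii), we get
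\[
k\mu\ \le\ C(k)+2\int_0^k\min\{C(x),C(k-x)\}\,dx .
\]
Let $F(t):=\int_0^tC(x)\,dx$ and $k=1+\kappa$ with $\kappa\ge0$. Bound the minimum by $C(x)$ for $x\le\frac12$ and by $C(k-x)$ for $x\ge k-\frac12$. This yields
\begin{equation}\label{eq:grid}
(1+\kappa)\mu\ \le\ 4F(\tfrac12)+C(1+\kappa)+2\int_0^\kappa\min\{C(\tfrac12+\xi),\,C(\tfrac12+\kappa-\xi)\}\,d\xi .
\end{equation}

We average these inequalities with the weight $z(\kappa):=ae^{-\kappa}-be^{-2\kappa}$, where $a:=3\rho-7$ and $b:=8\rho-20$. Note that $0<b<a<0.626$, so $z$ is positive. The constants are chosen so that
\[
\int_0^\infty(1+\kappa)z(\kappa)\,d\kappa=2a-\tfrac34b=1\qquad\text{and}\qquad\int_0^\infty z(\kappa)\,d\kappa=a-\tfrac b2=3-\rho .
\]
Put $D(u):=C(\frac12-\ln u)$. Let $w(u):=\frac ar-\frac{bu}{r^2}$ for $u\le r$ and $w(u):=0$ for $u>r$. Multiply~\eqref{eq:grid} by $z(\kappa)$ and integrate over $\kappa$. Substituting $u=re^{-\kappa}$ in the second term and $(u,v)=(e^{-\xi},e^{-(\kappa-\xi)})$ in the third gives
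\begin{equation}\label{eq:average}
\mu\ \le\ 4(3-\rho)F(\tfrac12)+\int_0^1w(u)D(u)\,du+2\int_0^1\!\!\int_0^1(a-buv)\min\{D(u),D(v)\}\,du\,dv .
\end{equation}

\paragraph{The first term is at most $\rho\int_0^{1/2}e^{-x}C(x)\,dx$.}
Integrating $C(t)\le C(x)+C(t-x)$ over $x\in[0,t]$ gives $tF'(t)\le2F(t)$. So $F(t)/t^2$ is nonincreasing, and $F(x)\ge4F(\frac12)x^2$ for $x\le\frac12$. Integration by parts now shows
\[
\int_0^{1/2}e^{-x}C(x)\,dx\ =\ rF(\tfrac12)+\int_0^{1/2}e^{-x}F(x)\,dx\ \ge\ 4F(\tfrac12)\Big(\frac r4+\int_0^{1/2}x^2e^{-x}\,dx\Big).
\]
The last bracket equals $2-3r$, and $\rho(2-3r)=3-\rho$.

\paragraph{The other two terms sum to at most $\rho\int_{1/2}^\infty e^{-x}C(x)\,dx$.}
This bound equals $(\rho-1)\int_0^1D(u)\,du$, so it suffices to apply Lemma~\ref{lem:level} to $R:=\rho-1-w$. The function $R$ is nondecreasing because $w$ is decreasing on $(0,r]$ and $w(r)=(a-b)/r>0$. We must show that
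\[
G(m)\ :=\ \int_0^mR(u)\,du-2am^2+\tfrac b2m^4
\]
is nonnegative on $[0,1]$. On $(0,r)$ we have $G''(m)=b(r^{-2}+6m^2)-4a$, and on $(r,1)$ we have $G''(m)=6bm^2-4a$. Since $r^{-2}+6r^2=e+6/e<6$, both are at most $6b-4a=36\rho-92<0$. Hence $G$ is concave on $[0,r]$ and on $[r,1]$, and only three values need to be checked. Clearly $G(0)=0$. Using $\int_0^rw=a-\frac b2=3-\rho$, we find
\begin{align*}
G(r)\ &\ge\ (\rho-1)r-(3-\rho)-2ar^2\ >\ 0.93-0.46-0.47\ =\ 0,\\
G(1)\ &=\ (\rho-1)-(3-\rho)-2a+\tfrac b2\ =\ 0 .
\end{align*}

Inserting both bounds into~\eqref{eq:average} proves $\mu\le\rho\cdot\Opt$.

\subsection{Lower bound}

We recall the example of~\cite{BNPV}. Take a depot and $n$ groups of $m$ customers, each with activation probability $\frac1{2m}$. Distances are $0$ within a group and $1$ otherwise. Visiting the groups one after another shows $\Opt\le1+n\big(1-(1-\frac1{2m})^m\big)$. Let $\eta:=\Prob[|A|\ge2]\ge1-e^{-n/2}$. If $S$ meets exactly $k$ groups, then $\MR(S)\ge\eta(k-1)+(n-k)\ge\eta(n-1)$. Letting $m\to\infty$ and then $n\to\infty$ shows that the master route ratio is at least $\rho$.\hfill\qed

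\section{Instances without a depot (Proof of Theorem~\ref{thm:depot})}\label{sec:depot}

We use the case distinction of~\cite{BNPV} on $P:=\sum_{v\in V}p(v)$. Assume $|V|\ge2$, let $T^*$ be an optimum tour, let $A\sim p$, and write $A_v:=A\setminus\{v\}$.

In both cases we generate polynomially many tours and return the best one. This is possible because the expected cost of a tour can be computed exactly: it uses the step from $u$ to $u'$ with probability $p(u)p(u')\prod_v(1-p(v))$, where $v$ runs over the customers visited after $u$ and before $u'$.

\paragraph{Case 1: $P\ge2\rho/\varepsilon$.}
For each $d\in V$, raise $p(d)$ to $1$ and run the given algorithm to obtain a tour $T^d$. Let $\Delta_d$ be the total length of the two edges at $d$ in $T^*[A\cup\{d\}]$, or zero if $A_d=\emptyset$. Then
\[
\Exp[c(T^d[A])]\ \le\ \Exp[c(T^d[A\cup\{d\}])]\ \le\ \rho\,\Exp[c(T^*[A\cup\{d\}])]\ \le\ \rho\,(\Opt+\Exp[\Delta_d]).
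\]
As $\Delta_d$ depends only on $A_d$, we have $\sum_dp(d)\Exp[\Delta_d]=\Exp[\sum_{d\in A}\Delta_d]=2\,\Opt$. So some $d$ satisfies $\Exp[\Delta_d]\le\frac2P\Opt\le\frac\varepsilon\rho\Opt$, as required.

\paragraph{Case 2: $P<2\rho/\varepsilon$.}
Let $\eta:=\Prob[|A|\ge2]$, and let $S$ be distributed as $A$ conditioned on $|A|\ge2$. Shmoys and Talwar~\cite{ST} showed that $\Exp[\MR(S)]\le3\,\Opt$; we include a proof. By definition,
\[
\MR(S)\ =\ \eta\cdot\OptTSP(S)+2\sum_{v\in V}p(v)\,\Prob[A_v\ne\emptyset]\,c(v,S).
\]
The first term has expectation $\Exp[\OptTSP(A)]\le\Opt$. For the second, let $\gamma_v:=c(v,A_v)$, or zero if $A_v=\emptyset$. Sort $V\setminus\{v\}$ by distance from $v$, condition on $A_v\ne\emptyset$, and let $J$ be the position of the first active customer. Then $\gamma_v$ is nondecreasing in $J$, whereas $\Prob[|A_v|\ge2\mid J]$ is nonincreasing in $J$. Chebyshev's sum inequality gives the second step in
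\[
\Prob[A_v\ne\emptyset]\cdot\eta\,\Exp[c(v,S)]\ \le\ \Prob[A_v\ne\emptyset]\cdot\Exp[\gamma_v\one_{|A_v|\ge2}]\ \le\ \Exp[\gamma_v]\cdot\Prob[|A_v|\ge2]\ \le\ \eta\,\Exp[\gamma_v].
\]
So the second term has expectation at most $2\sum_vp(v)\Exp[\gamma_v]=2\,\Exp[\sum_{v\in A}\gamma_v]$. This is at most $2\,\Opt$, because $\gamma_v$ is at most the length of the edge leaving $v$ in $T^*[A]$.

Next, fix any order of $V$. Given the first two active customers, the later ones are still active independently with their original probabilities. Hence $\Exp[|S|]\le2+P$. By Markov's inequality, there is a constant $N=N(\rho,\varepsilon)$ with $\Prob[|S|\le N]\ge\frac3{3+\varepsilon}$. Thus some set $S$ with $|S|\le N$ has $\MR(S)\le(3+\varepsilon)\Opt\le(\rho+\varepsilon)\Opt$. It suffices to try all master tours with at most $N$ customers.\hfill\qed

\section{A deterministic algorithm via sampling at half rate (Proof of Theorem~\ref{thm:det})}\label{sec:det}

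We apply van Zuylen's derandomization~\cite{Zuy} with $p$ replaced by $q(v):=\frac{p(v)}{2-p(v)}$. In the notation of Section~\ref{sec:line}, we have $q(d)=1$, and for $v\neq d$
\begin{equation}\label{eq:q}
1-\sqrt{1-p(v)}\ \le\ q(v)\ =\ \tanh\tfrac{\ell(v)}2\ \le\ \tfrac{\ell(v)}2 .
\end{equation}
The minimum of two independent exponential variables $X,Y$ of rate $\frac12$ is exponential of rate $1$. So Lemma~\ref{lem:poisson} gives $\Exp[L(S_{1/2})]\le2\,\Exp[C(\min\{X,Y\})]=2\,\Opt$. Together with the two inequalities in~\eqref{eq:q} and Lemma~\ref{lem:poisson}(i), this implies
\begin{equation}\label{eq:half}
\Exp_{S\sim q}[\conn(S)]\le2\,\Opt\qquad\text{and}\qquad\Exp\Big[c(T^*[S_{1/2}])+2\sum_{v\ne d}q(v)\,c(v,S_{1/2})\Big]\le2\,\Opt .
\end{equation}
By continuity, \eqref{eq:half} holds for all instances with depot.

For $y\in\R_{\ge0}^{\binom V2}$, write $c(y):=\sum_ec(e)y_e$, and let $y(\delta(U))$ be the total value on the edges with exactly one endpoint in $U$. We use the following classical fact, which combines Wolsey's analysis~\cite{Wol} with the parsimonious property of Goemans and Bertsimas~\cite{GB}.
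\begin{quote}
If $y(\delta(U))\ge2$ for every $U\subseteq V$ that contains some but not all members of $S$, then the Christofides--Serdyukov algorithm finds a tour on $S$ of length at most $\frac32c(y)$.
\end{quote}
Consider the linear program, over nonnegative edge vectors $x$ and $x^v$ for $v\ne d$,
\[
\min\ c(x)+\sum_{v\ne d}q(v)\,c(x^v)\qquad\text{subject to}\qquad(x+x^v)(\delta(U))\ge2\quad\text{for }v\in U\subseteq V\setminus\{d\}.
\]
It can be solved in polynomial time, with separation by minimum cuts. Every set $S\ni d$ gives a feasible solution: let $x$ be the tour $T^*[S]$, and for $v\notin S$ let $x^v$ consist of two copies of a shortest edge from $v$ to $S$. By~\eqref{eq:half}, the optimum value is therefore at most $2\,\Opt$.

Fix an optimum solution. For $S\ni d$, the vector $y^S:=x+\sum_{v\in S\setminus\{d\}}x^v$ satisfies the hypothesis of the fact above. By~\eqref{eq:master}, we can thus compute a tour of expected cost at most
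\[
\Phi(S)\ :=\ \tfrac32c(y^S)+\conn(S).
\]
Now $\Exp_{S\sim q}[c(y^S)]$ is the value of the linear program, so $\Exp_{S\sim q}[\Phi(S)]\le\frac32\cdot2\,\Opt+2\,\Opt=5\,\Opt$.

This expectation can be computed in polynomial time, even after fixing for some customers whether they belong to $S$. Indeed, $c(y^S)$ is affine in the membership indicators. For $c(v,S)$, sort the customers by distance from $v$ and compute for each the probability of being the first in $S$. The method of conditional expectations therefore finds a set $S\ni d$ with $\Phi(S)\le5\,\Opt$. The statement for general instances follows from Theorem~\ref{thm:depot}.\hfill\qed

\section{Discussion}

We have not determined the exact guarantee of the sampling algorithm. The examples in~\cite{BNPV} give a lower bound of $3.049$ if the master tours are a factor $1.4999$ longer than optimal, so little room remains below $\frac{46}{15}$. Closing the gap will probably require more of~\eqref{eq:subadd} than the case $x=y$. Lemma~\ref{lem:key} is also tailored to $\alpha=1.5$; it does not recover the numerical bound $2.694$ that \cite{BNPV} reports for $\alpha=1$.

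Theorem~\ref{thm:mrr} assumes a depot. Whether the same ratio holds for all instances, as asked in~\cite{BNPV}, remains open.

\end{document}
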